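# On Yokota's potential function for hyperbolic knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [1], R. M. Kashaev conjectured that his invariants of a hyperbolic knot $K$ with complement $M$ satisfy
$$\lim_{N\to\infty}\frac{2\pi}{N}\log|\langle K\rangle_N|=\operatorname{vol}(M).$$
Y. Yokota [2] approached this conjecture through a sum $V$ of dilogarithms attached to a diagram of $K$. His main result, Proposition 1 of [2], says that the critical point equations of $V$ are the hyperbolicity equations of an ideal triangulation of $M$, and that the geometric critical value has imaginary part $\operatorname{vol}(M)$. From it he derives the conjecture heuristically, under two assumptions: that the geometric critical value dominates the others, and that the contour of a certain integral can be deformed suitably.

The proof in [2] collapses an octahedral decomposition, examines six kinds of octahedra, and reads the equations from the resulting cusp triangulation; see [3, 4] for later accounts. Cho, Kim and Kim [5] avoid the collapse by using a different potential function. For that uncollapsed setting, Cho [6] wrote the solutions as ratios of determinants, using the shadow colorings of Inoue and Kabaya [7]. Explicit holonomies are given by Kim, Kim and Yoon [8] and by McPhail-Snyder [9], and variables on faces appear in the work of Cho and J. Murakami [10].

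This article gives a short proof of Yokota's proposition for his original function, with no analysis of edge classes or cusp triangulations. We borrow Cho's ratios of determinants, but take both of his generic auxiliary vectors to be the fixed vector of one meridian. The critical point equations then say exactly that each dilogarithm argument $t$ satisfies
$$1-t=(\text{a number attached to its crossing})\times(\text{a number attached to its face}).$$
A representation gives such a factorization by the Plücker identity, and a factorization gives a representation by a one-line formula. The first assumption of [2] then follows from volume rigidity, a use of rigidity already made in [11] and [12].

**We do not prove the volume conjecture itself.** The second assumption of [2] is untouched, and to our knowledge the conjecture remains open. Like [2], we obtain $\operatorname{vol}(M)$ as a critical value when the geometric solution exists for the given diagram. Section 4 says precisely what remains.

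## 2. Ideal triangulations

Let $D\subset S^2$ be a diagram of $K$, and let $e_0$ be an edge which passes over at one end and under at the other. From a point of $e_0$, follow the overpass $A$ to the first undercrossing $X$, and the underpass $B$ to the first overcrossing $Y$. As in [2], we suppose that $A\cup B$ is a simple arc with ends $X\ne Y$. Deleting its interior leaves a connected plane graph $G$. Its vertices are the trivalent points $X,Y$ and the crossings off $A\cup B$.

The face of $G$ containing $e_0$ is called *outer*, and the others *inner*. The corner of $G$ at $X$ containing $A$, and the corner at $Y$ containing $B$, are called *flat*. A corner is *essential* if it is neither flat nor in the outer face. We suppose that

1. the outer face contains no edge of $A\cup B$ other than $e_0$;
2. every vertex and every edge of $G$ belongs to an essential corner.

Both conditions hold under the normalizations of [2]. The second holds because there no vertex has two outer corners, and the two flat corners lie in different faces.

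A corner $c$ of $D$ has an under side $u$ and an over side $o$. Put $\epsilon(c)=1$ if the rotation from $u$ to $o$ across $c$ is counterclockwise, and $\epsilon(c)=-1$ otherwise.

We recall the standard decomposition of $M$ with one tetrahedron for each corner of $D$, see [13, §3]. The vertices of the tetrahedron at $c$ are the north pole of $S^3$, the south pole, and two ideal vertices on the strands $u$ and $o$. Its edges are the vertical line through the face of $c$, the vertical segment at the crossing, and the vertical paths from the poles to $u$ and $o$. We orient $S^3$ so that this order of the vertices has sign $\epsilon(c)$.

A representation $\rho:\pi_1(M)\to SL_2(\mathbb C)$ is *parabolic* if it sends a meridian to a unipotent matrix other than $I$. A representation into $PSL_2(\mathbb C)$ with parabolic meridian has a unique such lift, and $\rho_0$ denotes that of the hyperbolic holonomy.

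If an edge $e$ of $D$ is crossed from a face $R$ to a face $R'$, let $T_e$ be the image of the loop which goes down from the north pole through $R'$ and returns through $R$. Reversing the direction inverts $T_e$. We label each crossing as follows, with $\varphi,\varphi'$ over $\alpha,\beta$:
$$\begin{array}{ccc}R_1&\varphi&R_3\\ \alpha&\big|&\beta\\ R_2&\varphi'&R_4\end{array}$$
When edges are crossed from left to right and from top to bottom, the Wirtinger relations read
$$T_\varphi=T_{\varphi'},\qquad T_\beta=T_\varphi T_\alpha T_\varphi^{-1}.\tag{1}$$

Write $\langle x,y\rangle=\det(x,y)$. Let $a_e\neq0$ be a fixed vector of $T_e$, and put $p=a_{e_0}$. By (1), there are unique vectors $s_R$ such that $s_R=p$ on both sides of $e_0$ and $s_{R'}=T_es_R$ across every edge.

Take a lift of the north pole, and the lift of the south pole joined to it through the outer face. Send both to $p\in\mathbb{CP}^1$ and extend equivariantly. Send each cusp to its parabolic fixed point. The tetrahedron at a corner in the face $R$ then has the vertices
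$$p,\quad s_R,\quad a_u,\quad a_o.\tag{2}$$

**Lemma 1.** *Let $R$ be a face of $D$ adjacent to $e$. Then $a_e$ is parallel to $p$ if $e\subset A$, and to $s_R$ if $e\subset B$. The number $\langle p,s_R\rangle$ depends only on the face of $G$ containing $R$. For $e\subset G$, the pair $\langle a_e,p\rangle,\langle a_e,s_R\rangle$ depends, up to a common factor, only on the edge of $G$ containing $e$.*

*Proof.* The matrix $T_e$ is constant along $A$. At each crossing along $B$, the vectors $a_e$ and $s_R$ are multiplied by the same matrix, and they are parallel at $e_0$. This proves the first assertion.

Consequently, neither $s_R$ nor $a_e$ changes where $G$ crosses $B$. Where $G$ crosses $A$, both are multiplied by a matrix fixing $p$. Finally, $\langle a_e,s_R\rangle$ is the same on both sides of $e$, since $T_ea_e=a_e$. ∎

So two of the points (2) coincide at every corner of $D$ which is not essential. We call $\rho$ *non-degenerate* if the four points are distinct at every essential corner.

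The triangulation $\mathcal S$ of [2] consists of the tetrahedra at the essential corners. It is obtained by contracting into the cusp the bigon spanned by the two vertical lines beside $e_0$. This carries the poles into the cusp along the vertical paths to $e_0$, so the vertices of its tetrahedra develop to the points (2).

For any ideal triangulation, shapes in $\mathbb C\setminus\{0,1\}$ satisfy the edge relations exactly when they are the cross-ratios of an equivariant placement of the cusps in $\mathbb{CP}^1$. The cusp conditions then say that the peripheral holonomy is unipotent [14, Chapter 4]. The meridian cannot act trivially, for then all cusps would have the same position. Thus

> the solutions to the hyperbolicity equations of $\mathcal S$ are the families of shapes of the tetrahedra (2), for non-degenerate parabolic $\rho$.

We need nothing else about $\mathcal S$.

We use the following results of Francaviglia [15] on the volume $\operatorname{Vol}(\rho)$ of a parabolic representation.

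- **(F1)** For any ideal triangulation of $M$, $\operatorname{Vol}(\rho)$ is the sum of the signed volumes of its tetrahedra, with the cusps placed at their fixed points. Degenerate tetrahedra count as zero. Moreover, $\operatorname{Vol}(\rho_0)=\operatorname{vol}(M)$.
- **(F2)** $\operatorname{Vol}(\rho)\le\operatorname{vol}(M)$, with equality only if $\rho$ is conjugate to $\rho_0$.

Only (F1) is needed for Yokota's proposition.

**Lemma 2.** *$\operatorname{Vol}(\rho)$ is the sum, over the essential corners $c$, of $\epsilon(c)$ times the signed volume of (2).*

*Proof.* By Lemma 1, we may sum over all corners of $D$. So it suffices to show that (F1) is unaffected by the two finite vertices at the poles.

Our decomposition and an ideal triangulation both triangulate the one-point compactification of $M$. After an isotopy, they have a common subdivision which is a simplicial complex. Extend each of the two placements to it equivariantly, giving a new vertex the position of a vertex of the smallest old simplex containing it. By the signed form of Sperner's lemma, neither sum changes.

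The two extended placements agree on the cusps, so we can pass from one to the other by moving one orbit of finite vertices at a time. The link of a finite vertex is a sphere. By the five-term relation, the sum over its star does not depend on its position. ∎

## 3. Potential functions

Let $\mathcal E$ be the set of edges of $G$, and $\mathcal F$ the set of those on the outer face. We consider functions $z:\mathcal E\to\mathbb C^\times$ with $z_e=1$ on $\mathcal F$, and put $t_c=z_u/z_o$. The potential function of [2] is
$$V(z)=\sum_{c\text{ essential}}\epsilon(c)\Bigl\{\operatorname{Li}_2(t_c)-\frac{\pi^2}{6}\Bigr\}-2\pi\sqrt{-1}\sum_{e\in\mathcal E\setminus\mathcal F}\epsilon(e)\log z_e.$$
Here the $\epsilon(e)$ are certain integers, whose values will not matter. A *branch* of $V$ is a choice of a branch of each term. We call $z$ *critical* if $t_c\ne1$ at every essential corner and some branch of $V$ has zero differential at $z$.

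At an outer corner we have $t_c=1$. At a flat corner we put $t_c=0$, in accordance with the convention $z=0$ on $A$ and $z=\infty$ on $B$.

The corners at a vertex join its edges cyclically, and at most one of them is flat. Since $G$ is connected, every edge is therefore joined to $\mathcal F$ by a chain of essential corners. In particular, the $t_c$ determine $z$.

Let $D_2(t)=\operatorname{Im}\operatorname{Li}_2(t)+\log|t|\,\operatorname{Im}\log(1-t)$ be the Bloch–Wigner function. This formula holds for every branch of $\operatorname{Li}_2$, provided that $\log(1-t)$ means $-t\operatorname{Li}_2'(t)$.

**Lemma 3.** *A point $z$ is critical if and only if there are numbers $\kappa_v\neq0$ for the vertices of $G$, and numbers $w_R$ for its faces, vanishing only on the outer face, such that*
$$1-t_c=\kappa_vw_R\tag{3}$$
*for every corner $c$ at $v$ in $R$. If a branch $V_1$ has zero differential at $z$, then*
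$$\operatorname{Im}V_1(z)=\sum_{c\text{ essential}}\epsilon(c)D_2(t_c).\tag{4}$$

*Proof.* Either condition implies $t_c\ne1$ at the essential corners, so we assume this. Let $e\notin\mathcal F$ run from $v$ to $v'$, with $L$ on its left and $R$ on its right. Seen from either end, the corner to the left of $e$ contributes $-\log(1-t)$ to $z_e\partial V/\partial z_e$, and the corner to the right contributes $\log(1-t)$. This holds whether $e$ is over or under, and flat corners contribute zero. Hence
$$\exp\Bigl(z_e\frac{\partial V}{\partial z_e}\Bigr)=\frac{(1-t_{vR})(1-t_{v'L})}{(1-t_{vL})(1-t_{v'R})}.\tag{5}$$

If $z$ is critical, all these expressions equal $1$. Conversely, if they equal $1$, the logarithmic derivatives of $V$ lie in $2\pi\sqrt{-1}\,\mathbb Z$. A change of branch at $c$ adds any prescribed multiple of $2\pi\sqrt{-1}\log t_c$ to $V$. Such changes along the chains leading to $\mathcal F$ make all the derivatives vanish.

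Now join each inner face of $G$ to its vertices through its corners. The faces of the resulting bipartite plane graph are the quadrangles around the edges $e\notin\mathcal F$, together with one further face. So the quadrangles generate its cycles. The expressions (5) are therefore all $1$ exactly when the alternating product of $1-t_c$ around every cycle is $1$. This is equivalent to (3) at the inner corners. At the outer corners, (3) reads $0=0$.

Finally, substituting $\log|t_c|=\log|z_u|-\log|z_o|$ in the definition of $D_2$ gives, as in [2],
$$\operatorname{Im}V_1=\sum_c\epsilon(c)D_2(t_c)+\sum_{e\notin\mathcal F}\log|z_e|\,\operatorname{Im}\Bigl(z_e\frac{\partial V_1}{\partial z_e}\Bigr),$$
which proves (4). ∎

For a non-degenerate parabolic $\rho$, define
$$z^\rho_e=\frac{\langle a_e,p\rangle}{\langle a_e,s_R\rangle}\qquad(R\text{ adjacent to }e).$$
By Lemma 1 and condition 2, this is a function $\mathcal E\to\mathbb C^\times$. It equals $1$ on $\mathcal F$, and it is unchanged by conjugating $\rho$.

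At an essential corner, the Möbius map $x\mapsto\langle x,p\rangle/\langle x,s_R\rangle$ sends the points (2) to $0,\infty,z^\rho_u,z^\rho_o$. So the tetrahedron has shape $t_c^{\epsilon(c)}$ along the edge between the poles, and Lemma 2 becomes
$$\operatorname{Vol}(\rho)=\sum_{c\text{ essential}}\epsilon(c)D_2(t_c).\tag{6}$$

**Lemma 4.** *The point $z^\rho$ is critical.*

*Proof.* At a vertex $v$ of $G$, choose $a_{\varphi'}=a_\varphi$ and $a_\beta=T_\varphi a_\alpha$. Then each of
$$\langle a_o,a_u\rangle,\qquad\langle a_o,p\rangle,\qquad\langle a_u,s_R\rangle$$
takes the same value at the four corners of $D$ at $v$. These values are non-zero, because one of the corners is essential. The Plücker identity gives
$$1-t_c=1-\frac{\langle a_u,p\rangle\langle a_o,s_R\rangle}{\langle a_o,p\rangle\langle a_u,s_R\rangle}=\frac{\langle a_o,a_u\rangle}{\langle a_o,p\rangle\langle a_u,s_R\rangle}\cdot\langle p,s_R\rangle.$$
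The first equality also holds at the flat corners, by Lemma 1. This is (3) with $w_R=\langle p,s_R\rangle$. ∎

**Lemma 5.** *Every critical point is $z^\rho$ for some non-degenerate parabolic $\rho$.*

*Proof.* Take $\kappa,w$ as in (3). Edges and faces of $D$ inherit $z$ and $w$ from $G$. Label the crossing $X$ so that $\alpha\subset A$, and put $\delta=\kappa_X(1/z_{\varphi'}-1/z_\varphi)$. The *positive* direction across $A$ is the one which leads from $R_1$ to $R_2$ at $X$.

*The fixed points.* We first find numbers $\xi_v$ for the vertices of $G$, and $\xi_e$ for the edges of $D$ lying in $G$, such that

- $\xi_e=\xi_v$ if $e$ is over at $v$, and $\xi_e=\xi_v-\kappa_v/z_e$ if $e$ is under at $v$;
- $\xi_e$ increases by $\delta$ where $G$ crosses $A$ positively, and is unchanged where $G$ crosses $B$.

These rules prescribe the increments of $\xi$ along $G$. So it suffices to show that the increments sum to zero around each inner face $R$.

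Follow the quantity $w_R\xi_e+1/z_e$ along $\partial R$. At a corner which is not flat, (3) gives
$$w_R\xi_u+\frac1{z_u}=w_R\xi_v+\frac{1-\kappa_vw_R}{z_u}=w_R\xi_o+\frac1{z_o}.\tag{7}$$
At a flat corner, $\kappa_vw_R=1$. Hence the quantity equals $w_R\xi_Y$ on both sides of the flat corner at $Y$, and it increases by $w_R\delta$ from $\varphi$ to $\varphi'$ at $X$.

It therefore changes only at the ends of the edges of $A$ in $R$, by $\pm w_R\delta$ according to the direction in which $A$ is crossed. The two ends of each such edge cancel. Since $w_R\ne0$, the numbers $\xi$ exist.

*The representation.* Let $[\lambda,a]$ denote the unipotent matrix $x\mapsto x+\lambda\langle x,a\rangle a$. Note that $g[\lambda,a]g^{-1}=[\lambda,ga]$ for $g\in SL_2(\mathbb C)$. Put $p=(1,0)$. For an edge $e$ of $D$ lying in $G$, crossed from $R$ to $R'$, define
$$a_e=(\xi_e,1),\qquad T_e=[\,z_e(w_{R'}-w_R),\,a_e\,].$$

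At a vertex $v$, put $a=(\xi_v,1)$, and $b_e=z_ea-\kappa_vp$ for $e=\alpha,\beta$. Thus $b_e=z_ea_e$ when $e\subset G$. Substituting $w_R=(1-z_u/z_o)/\kappa_v$, we find
$$T_\varphi=T_{\varphi'}=[\lambda,a],\qquad T_\alpha=[\mu,b_\alpha],\qquad T_\beta=[\mu,b_\beta],\tag{8}$$
where
$$\lambda=\frac{z_\alpha-z_\beta}{\kappa_v},\qquad\mu=\frac{1}{\kappa_v}\Bigl(\frac1{z_\varphi}-\frac1{z_{\varphi'}}\Bigr).$$
For the edge of $A$ at $X$, where $z=0$, and the edge of $B$ at $Y$, where $1/z=0$, we take (8) as the definition. Since $\langle b_\alpha,a\rangle=-\kappa_v$,
$$[\lambda,a]\,b_\alpha=b_\alpha-(z_\alpha-z_\beta)a=b_\beta.$$
So (1) holds at every vertex of $G$.

At $X$, formula (8) gives $T_\alpha=[-\delta,p]$, which sends $(\xi,1)$ to $(\xi+\delta,1)$. Give this matrix to every edge of $A$, crossed positively. Then (1) holds at the crossings along $A$.

At a crossing along $B$, the two over edges have the same matrix. We use (1) to define the matrices on $B$ successively, starting from $Y$. The last relation, at the end of $e_0$, holds because any one Wirtinger relation follows from the others.

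We have obtained a representation $\rho$. An edge of $\mathcal F$ has an inner side by condition 2, so its matrix is not $I$. Hence $\rho$ is parabolic, with fixed vectors $a_e$ on $G$ and $p$ on $e_0$.

*The coordinates.* We claim that, for $e\subset G$ adjacent to a face $R$ of $D$,
$$s_R=w_Ra_e+p/z_e.\tag{9}$$
This is true on the outer side of an edge of $\mathcal F$. It persists

- across $e$, by the definition of $T_e$ and $\langle p,a_e\rangle=1$;
- around a corner which is not flat, by (7);
- across $A$, where $s_R$ and $a_e$ are both multiplied by $[\mp\delta,p]$, which fixes $p$;
- across $B$, where $a_e$ is unchanged and so is $s_R$, by Lemma 1.

As $G$ is connected, (9) holds everywhere. It gives $\langle p,s_R\rangle=w_R$ and $\langle a_e,p\rangle/\langle a_e,s_R\rangle=z_e$. At an essential corner, the points (2) are therefore Möbius equivalent to the distinct points $0,\infty,z_u,z_o$. So $\rho$ is non-degenerate and $z^\rho=z$. ∎

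We can now collect the results. Parts (a) and (b) are Proposition 1 of [2], and part (c) is the first assumption made there.

**Theorem 6.**

(a) *The map $z\mapsto(t_c^{\epsilon(c)})$ is a bijection from the critical points of the branches of $V$ onto the solutions to the hyperbolicity equations of $\mathcal S$.*

(b) *Suppose that the geometric solution exists, that is, $\rho_0$ is non-degenerate. Then $z_0=z^{\rho_0}$ is a critical point of a branch $V_0$, and for every such branch*
$$\operatorname{Im}V_0(z_0)=\operatorname{vol}(M).$$

(c) *If $z_1$ is a critical point of a branch $V_1$ and is not the geometric solution, then $\operatorname{Im}V_1(z_1)<\operatorname{vol}(M)$.*

*Proof.* By Lemmas 4 and 5, the critical points are exactly the points $z^\rho$. The numbers $t_c^{\epsilon(c)}$ at $z^\rho$ are the shapes of the tetrahedra (2), and they determine $z^\rho$. This proves (a).

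By (4) and (6), every critical value at $z^\rho$ has imaginary part $\operatorname{Vol}(\rho)$. Hence (b) follows from (F1), and (c) from (F2). ∎

## 4. Kashaev's invariants

In Section 3 of [2], $\langle K\rangle_N$ is written as a sum with one quantum factorial for each essential corner. This sum is then replaced, heuristically, by an integral of $\exp(NV/2\pi\sqrt{-1})$. That replacement and the assumed deformation of the contour are meant to yield
$$\lim_{N\to\infty}\frac{2\pi}{N}\log|\langle K\rangle_N|=\sup\,\operatorname{Im}V_1(z_1),\tag{10}$$
where $z_1$ runs over the critical points of all branches $V_1$. Theorem 6 evaluates the right-hand side, and so gives the conditional conclusion of [2] without its first assumption.

**Corollary 7.** *If the geometric solution exists for $D$, then Kashaev's conjecture for $K$ is equivalent to (10).*

We have no proof of (10). The geometric solution exists for reduced alternating diagrams of hyperbolic knots [16, 17]. Whether every hyperbolic knot has a diagram for which it exists is recorded as an open question in [18]. The preprint [19] answers the analogous question for the uncollapsed decomposition.
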